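# Euclidean path integral of the interacting scalar Lee-Wick model and the critical angle of its Wick rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the canonical construction of the Euclidean path integral of the scalar Lee-Wick model to a quartic interaction of any strength, on a finite spatial lattice with continuous time, and determine how far it can be Wick rotated. The partition functions are holomorphic for $|\arg T|<3\pi/22$, and all energies satisfy $|\arg E|\le4\pi/11$. Both angles are exact, except possibly at a sequence of couplings tending to zero. At every positive coupling, some correlation function has no continuation of moderate growth beyond $3\pi/22$, although each order of its perturbation series can be continued to small real times.

## 1 Introduction

In an ordinary quantum theory the Hamiltonian is self-adjoint and bounded below. Amplitudes are then holomorphic in the half-plane $\operatorname{Re}T>0$ of the Euclidean time, and real time is reached on its boundary. With an indefinite metric this argument fails, so both the existence of the Euclidean path integral and its continuation have to be examined. Sakoda and Suzuki [1] did so for the scalar Lee-Wick (LW) model [2] on a lattice. They constructed eigenvectors of the field operators, showed that the ghosts can be integrated along the real axis, and continued the propagator to real time. Their construction concerns the free Hamiltonian and leaves the interaction to perturbation theory.

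Boulware and Gross [3] gave a functional integral for indefinite metric theories. Jansen, Kuti and Liu [4,5] derived the Euclidean path integral of an interacting six-derivative model formally, and four-derivative oscillators were treated in refs. [6–8]. Liu [5] remarks that the complex poles obstruct the usual Wick rotation. That obstruction concerns the energy contour, and the free propagator can still be continued as a function of time. Anselmi and Piva [9] defined LW models diagram by diagram through a non-analytic Wick rotation, while Kubo and Kugo [10] studied real time perturbation theory in the operator formalism; see ref. [11] for a recent assessment. Eckmann and Hairer [12] confined the spectra of related hypoelliptic operators to cusps. To our knowledge, it has not been determined whether the interacting model can be continued to real time beyond perturbation theory.

In this paper we construct the interacting Hamiltonian and prove that its traces are path integrals over a positive measure. We then show that their Wick rotation stops at the angle
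$$\theta_*=3\pi/22,$$
which does not depend on the masses or the lattice. We borrow the scaling argument for the ordinary anharmonic oscillator, including the sector $|\arg g|<3\pi/2$, from Symanzik and Simon [13]. We also use the conjugation of Combes and Thomas [14] and a cutoff argument familiar from Fokker-Planck operators [15].

The next section explains the method in detail for the quantum mechanical model. Section 3 extends it to the field theory and collects the results, and section 4 contains the conclusion. The operator estimates are proved in the appendix. Throughout, $K$ and $\nu$ denote positive constants that may change from line to line.

## 2 Quantum mechanical Lee-Wick model

For $m,M,\lambda>0$ we take
$$L=-\tfrac12\,qP(\partial_t^2)q-\lambda q^4,\qquad P(z)=(z+m^2)(z^2+M^4)=z^3+c_2z^2+c_1z+c_0 .\tag{2.1}$$
Up to a rescaling of $q$, the free part is that of ref. [1]. Put $\omega_0^2=m^2$ and $\omega_\pm^2=\pm iM^2$ with $\operatorname{Re}\omega_\sigma>0$. Put also $N_\sigma^2=1/P'(-\omega_\sigma^2)$ with $N_0>0$ and $N_-=N_+^*$. The canonical Hamiltonian is
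$$H=H_0+\lambda q^4,\qquad H_0=\tfrac12\sum_{\sigma=0,\pm}(\pi_\sigma^2+\omega_\sigma^2\phi_\sigma^2),\qquad q=\sum_\sigma N_\sigma\phi_\sigma .\tag{2.2}$$
Here $\phi_0,\pi_0$ are Hermitian, $\phi_-=\phi_+^\dagger$ and $\pi_-=\pi_+^\dagger$. The vacuum has positive norm and is annihilated by $\omega_\sigma\phi_\sigma+i\pi_\sigma$.

The real contours of ref. [1] cannot be kept for $\lambda>0$. Since $N_+$ is not real, $q$ takes all complex values as the $\phi_\sigma$ run over the real axis. Along $\arg q=\pi/4$ the interaction then grows faster than any Gaussian, and the time sliced integral diverges.

We diagonalize instead $q$, $v=i\dot q$ and $a=-\ddot q$, in the manner of refs. [5,8]. On $L^2(\mathbb R^3)$, with $x=(q,v,a)$, consider
$$H=-\tfrac12\partial_a^2-v\partial_q-a\partial_v+U,\qquad U=\tfrac12(c_0q^2+c_1v^2+c_2a^2)+\lambda q^4 .\tag{2.3}$$
The indefinite inner product is $(f,\eta f')$, where $\eta$ reverses the sign of $v$.

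Let us verify that (2.3) represents (2.2). Let $H_0$ be (2.3) at $\lambda=0$ and write $\delta=[H_0,\cdot\,]$. Then
$$\delta q=-v,\quad\delta^2q=a,\quad\delta^3q=-\partial_a,\quad\delta^4q=c_2a-\partial_v,\quad\delta^5q=c_1v-c_2\partial_a-\partial_q ,$$
and $P(-\delta^2)q=0$. Define
$$\phi_\sigma=N_\sigma\prod_{\sigma'\ne\sigma}(\omega_{\sigma'}^2-\delta^2)\,q,\qquad\pi_\sigma=i\delta\phi_\sigma .$$
We have $\delta^2\phi_\sigma=\omega_\sigma^2\phi_\sigma$, and $q=\sum N_\sigma\phi_\sigma$ by Lagrange interpolation. Commutators of these operators are numbers, so $[\delta^2A,B]=[A,\delta^2B]$ and operators with different $\sigma$ commute. Since $[q,\delta^lq]$ is $0$ for $l\le4$ and $1$ for $l=5$, we find $N_\sigma[\phi_\sigma,\pi_\sigma]=[q,\pi_\sigma]=iN_\sigma$. The canonical commutation relations therefore hold, and the two forms of $H_0$ differ at most by a constant. The Hermiticity relations follow because $q$ and $H_0$ are Hermitian with respect to $\eta$.

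To find the vacuum, write $\prod_\sigma(z+\omega_\sigma)=z^3+R_2z^2+R_1z+R_0$ and
$$\Gamma=\tfrac12R_2a^2+R_1av+R_0aq+\tfrac12(R_1R_2-R_0)v^2+R_0R_2qv+\tfrac12R_0R_1q^2 .$$
Along any path $x=(q,q',q'')$ we have
$$\tfrac12(q'''+R_2q''+R_1q'+R_0q)^2=\tfrac12q'''^{\,2}+U|_{\lambda=0}+d\Gamma/d\tau .$$
Integrating over $\tau>0$ along the decaying path on which the left side vanishes shows that $\Gamma$ is positive definite. The same identity gives
$$e^{\Gamma}H_0e^{-\Gamma}=\tfrac12\sum_\sigma\omega_\sigma+\mathcal L,\qquad\mathcal L=-\tfrac12\partial_a^2-v\partial_q-a\partial_v+(R_0q+R_1v+R_2a)\partial_a .$$
On linear functions $\mathcal L$ has the eigenvalues $\omega_\sigma$. Now $(\omega_\sigma\phi_\sigma+i\pi_\sigma)e^{-\Gamma}=\ell e^{-\Gamma}$ for a linear function $\ell$ with $\mathcal L\ell=-\omega_\sigma\ell$, and hence $\ell=0$. Thus $e^{-\Gamma}$ is the vacuum, its norm is positive, and the constant above vanishes. The Fock states of ref. [1] are the polynomials times $e^{-\Gamma}$, which are dense in $L^2(\mathbb R^3)$.

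We shall need (2.3) with complex coefficients,
$$H(b,g,C)=-\tfrac b2\partial_a^2-v\partial_q-a\partial_v+\tfrac12(C_0q^2+C_1v^2+C_2a^2)+gq^4 .\tag{2.4}$$
Let $\Pi_+=1$ and let $\Pi_-$ be the parity $x\to-x$. The appendix proves the following two facts.

**(a)** If $b$, $g$ and the $C_j$ have positive real parts, the closure of (2.4) from $C_c^\infty$ generates a contraction semigroup $e^{-tH(b,g,C)}$. For $t>0$ it is of trace class and holomorphic in the coefficients, with trace norm at most $Kt^{-\nu}$ for $t\le1$. For real coefficients it is given by the Feynman-Kac formula.

**(b)** The traces $\mathcal T^\pm_t(b,g,C)=\operatorname{Tr}\Pi_\pm e^{-tH(b,g,C)}$ extend holomorphically to $\operatorname{Re}b>0$, $\operatorname{Re}g>0$ and arbitrary complex $C$. They satisfy $|\mathcal T_t^\pm|\le Kt^{-\nu}$ for $t\le1$.

In both, $K$ and $\nu$ are uniform on compact sets of coefficients.

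We now form the path integral. The formal adjoint of $H$ is $\eta H\eta$. Its closure is a generator as well, so $H^*=\eta H\eta$. Let $X_\tau=(q,q',q'')$, where $q'''$ is white noise, and let $\gamma_t(x,y)>0$ be the Gaussian transition density of $X$. By (a), $e^{-tH}$ has the strictly positive kernel
$$\mathcal K_t(x,y)=\gamma_t(x,y)\,\mathbb E_{x\to y}\exp\Big(-\int_0^tU(X_\tau)\,d\tau\Big).\tag{2.5}$$
Since $e^{-tH}$ is compact, $H$ has discrete spectrum. By Jentzsch's theorem for positive kernels [16], the eigenvalue of least real part is real and simple. Its eigenfunction is positive and therefore has positive norm.

The partition functions are
$$Z_\pm(T)=\operatorname{Tr}\Pi_\pm e^{-TH}=\int\mathcal K_T(x,\pm x)\,dx .$$
The end point $X_T$ equals $e^{TA}x$ plus a term depending only on the noise, where $A$ is nilpotent. The condition $X_T=-x$ thus fixes $x$, with Jacobian $\det(1+e^{TA})=8$. The condition $X_T=x$ removes the zero mode of the noise and leaves the constant mode of $q$ with Lebesgue measure. In both cases the Fourier mode of frequency $k$ has the weight $e^{-k^6|q_k|^2/2}$, and the quadratic part of $U$ changes $k^6$ into $P(k^2)$. We thus obtain
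$$Z_\pm(T)=Z^{(0)}_\pm(T)\int d\mu_\pm(q)\,\exp\Big(-\lambda\int_0^Tq^4d\tau\Big).\tag{2.6}$$
Here $Z_\pm^{(0)}$ is the value at $\lambda=0$, and $\mu_\pm$ is the Gaussian probability measure of covariance $P(-\partial_\tau^2)^{-1}$ on real periodic or antiperiodic paths.

Let us turn to complex $T$. For positive coefficients, the unitary dilations $x\to(t^{5/2}q,t^{3/2}v,t^{1/2}a)$ and $x\to u^{1/2}x$ give
$$\mathcal T_t^\pm(b,g,C_j)=\mathcal T_1^\pm(b,t^{11}g,t^{6-2j}C_j),\qquad\mathcal T_1^\pm(b,g,C)=\mathcal T_1^\pm(b/u,u^2g,uC).\tag{2.7}$$
By analyticity these identities hold throughout the domain of (b). For $s\in\mathbb C$, and for $g$ on the Riemann surface of the logarithm, define
$$F_\pm(s,g)=\mathcal T_1^\pm\big(b,\;g/b^2,\;s^{3-j}c_j/b\big),\qquad|\arg b|<\tfrac\pi2,\quad|\arg g-2\arg b|<\tfrac\pi2 .\tag{2.8}$$
The allowed $b$ form a connected sector, which is nonempty precisely when $|\arg g|<3\pi/2$. The second identity in (2.7) shows that $F_\pm$ does not depend on $b$. Hence $F_\pm$ is holomorphic on $\mathbb C\times\{|\arg g|<3\pi/2\}$. Uniformly on compact subsets of this domain, the first identity gives
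$$|F_\pm(t^2s,t^{11}g)|\le Kt^{-\nu}\qquad(0<t\le1).\tag{2.9}$$
It also gives
$$Z_\pm(T)=F_\pm(T^2,\lambda T^{11}).\tag{2.10}$$
Therefore $Z_\pm$ is holomorphic for $|\arg T|<\theta_*$.

The same dilations locate the spectrum. The operator
$$H_T=H\big(T^{11/3},\;\lambda T^{11/3},\;T^{7/3-2j}c_j\big)$$
is unitarily equivalent to $TH$ for $T>0$, and all its coefficients have positive real parts for $|\arg T|<\theta_*$. If $E$ is an eigenvalue of $H$, the holomorphic function $\det(1-e^{TE}e^{-H_T})$ vanishes for $T>0$ and hence in the whole sector. So $e^{-TE}$ is an eigenvalue of a contraction, and $\operatorname{Re}(TE)\ge0$. We conclude that
$$|\arg E|\le\frac\pi2-\theta_*=\frac{4\pi}{11}.\tag{2.11}$$
Let $E_k$ be the eigenvalues, counted with algebraic multiplicity, and let $\chi_k=\pm1$ be their parities. Lidskii's theorem and Weyl's inequality [17] give
$$Z_+(t)=\sum_ke^{-tE_k},\qquad Z_-(t)=\sum_k\chi_ke^{-tE_k},\qquad\sum_ke^{-t\operatorname{Re}E_k}\le Kt^{-\nu}\quad(t\le1).\tag{2.12}$$

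It remains to show that the rotation cannot be taken further. Call a function on the sector $|\arg T|<\theta_*$ *continuable* if, for some $\epsilon>0$ and $\rho<11$, it extends holomorphically to
$$0<|T|<\epsilon,\qquad0\le\arg T<\theta_*+\epsilon,$$
with the bound $K\exp(|T|^{-\rho})$. This is a weak requirement. It is met by any function holomorphic for $\operatorname{Re}T>0$ that has a real time boundary value in the sense of distributions, since such a function is $O((\operatorname{Re}T)^{-\nu})$ near the origin.

We use two classical facts. The first is the two-constants theorem. Let $\mathcal D\subset\mathbb C^d$ be a connected open set containing a box $B$ of $\mathbb R^d$, and let $S\subset\mathcal D$ be compact. Then there is $\vartheta\in(0,1)$ such that
$$\sup_S|f|\le\big(\sup_B|f|\big)^{\vartheta}\big(\sup_{\mathcal D}|f|\big)^{1-\vartheta}\tag{2.13}$$
for every bounded holomorphic $f$. The second is Watson's lemma [18]: a holomorphic function bounded by $Ke^{-\alpha|T|^{-11}}$, $\alpha>0$, in a sector at the origin of opening greater than $\pi/11$ vanishes identically.

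We apply them to the discontinuity
$$D(T,\lambda)=F_-(T^2,\lambda T^{11})-F_-(T^2,e^{-2\pi i}\lambda T^{11}).\tag{2.14}$$
Its first term is $Z_-$. Its second term is holomorphic for $\pi/22<\arg T<7\pi/22$, so $D$ is defined for $\pi/22<\arg T<3\pi/22$. This sector has opening exactly $\pi/11$.

First we show that $D$ is exponentially small on the central ray. Let $\xi$ be the antiperiodic solution of $\xi'''=$ white noise on $[0,1]$, which is a Gaussian element of $C^2[0,1]$. Substituting $q(\tau)=T^{5/2}\xi(\tau/T)$ in the path integral gives, for $s,g>0$,
$$F_-(s,g)=\tfrac18\,\mathbb E\,e^{-W(s)-gI},\tag{2.15}$$
$$W(s)=\tfrac12\int_0^1\big(c_2s\,\xi''^2+c_1s^2\xi'^2+c_0s^3\xi^2\big)d\tau,\qquad I=\int_0^1\xi^4d\tau .$$
By Fernique's theorem there is $s_0>0$ such that $\mathbb E\,e^{2|W(s)|}\le K$ for $|s|<s_0$, and also $\mathbb E\,I^{2j}\le(Kj)^{4j}$. Hence (2.15) remains valid for complex $|s|<s_0$. Put
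$$f_j(s)=\frac{(-1)^j}{8\,j!}\,\mathbb E\big[e^{-W(s)}I^j\big].$$
Taylor's formula and the Schwarz inequality give, for $g>0$,
$$|f_j(s)|\le K(Kj)^j,\qquad\Big|F_-(s,g)-\sum_{j<k}f_j(s)g^j\Big|\le K(Kkg)^k .\tag{2.16}$$

Now set $T=te^{i\pi/11}$ with $t$ small. Let $\mathcal D$ be a connected neighborhood of the arc $\{\lambda e^{i\varphi}:|\varphi|\le\pi\}$, relatively compact in $|\arg\zeta|<3\pi/2$. On $\mathcal D$ consider
$$\mathcal R(\zeta)=F_-(T^2,t^{11}\zeta)-\sum_{j<k}f_j(T^2)(t^{11}\zeta)^j,\qquad k=\lfloor\alpha t^{-11}\rfloor .$$
We choose $\alpha>0$ so small that $Kkt^{11}|\zeta|\le1/e$ on $\mathcal D$, with the $K$ of (2.16). The polynomial is then bounded uniformly in $t$, so $|\mathcal R|\le Kt^{-\nu}$ on $\mathcal D$ by (2.9). On a positive interval around $\lambda$ we have $|\mathcal R|\le Ke^{-k}$ by (2.16). Thus (2.13), in the variable $\log\zeta$, makes $\mathcal R$ exponentially small near $\lambda e^{\pm i\pi}$. The polynomial is single valued and cancels in the difference, so that
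$$D(T,\lambda)=\mathcal R(\lambda e^{i\pi})-\mathcal R(\lambda e^{-i\pi}).$$
With Cauchy's estimate in $\lambda$ we find, for each $l\ge0$ and some $\alpha'>0$,
$$\big|\partial_\lambda^lD(te^{i\pi/11},\lambda)\big|\le Ke^{-\alpha't^{-11}} .\tag{2.17}$$

Suppose that $\partial_\lambda^lZ_-$ is continuable, with $\epsilon$ taken small. Then $\partial_\lambda^lD$ is holomorphic for small $|T|$ in
$$\pi/22+\epsilon/3<\arg T<3\pi/22+2\epsilon/3 ,$$
whose opening exceeds $\pi/11$. It is $O(\exp|T|^{-\rho})$ there, because its second term obeys a power bound by (2.9) and Cauchy's estimate. Apply (2.13) to the pieces $t/2<|T|<2t$ of this sector, which are all similar and so share one $\vartheta$. Since $\rho<11$, a bound of the form (2.17) spreads to every closed subsector. Watson's lemma then gives
$$\partial_\lambda^lZ_-\ \text{continuable}\quad\Longrightarrow\quad\partial_\lambda^lD(\,\cdot\,,\lambda)\equiv0 .\tag{2.18}$$

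Next we show that the discontinuity does not vanish. Assume that $F_-(0,g)=F_-(0,e^{-2\pi i}g)$ on the whole ray $\arg g=\pi$. Then $F_-(0,\cdot)$ is single valued on $\mathbb C\setminus\{0\}$. By (2.9) it has at most a pole at the origin, and by (2.15) it is bounded for $g>0$. It is therefore entire, with Taylor coefficients $f_j(0)$. On the other hand, $I\ge Y^4$ for the nondegenerate centered Gaussian variable $Y=\int_0^1\xi(\tau)\sin\pi\tau\,d\tau$. This gives
$$8|f_j(0)|\ge(\mathbb EY^2)^{2j}\,\frac{(4j-1)!!}{j!}\ge(\mathbb EY^2)^{2j}\,j!\,,$$
so the series diverges, which is a contradiction.

We can therefore fix $g_0$ with $\arg g_0=\pi$ such that the entire function
$$h(s)=F_-(s,g_0)-F_-(s,e^{-2\pi i}g_0)$$
has $h(0)\neq0$. For $T_\lambda=(|g_0|/\lambda)^{1/11}e^{i\pi/11}$ we have $D(T_\lambda,\lambda)=h(T_\lambda^2)$. The zeros of $h$ are isolated and stay away from $0$. Hence
$$\Lambda=\{\lambda>0:\ h(T_\lambda^2)=0\}\tag{2.19}$$
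is empty, finite, or a sequence tending to zero. By (2.18), *$Z_-$ is not continuable for $\lambda\notin\Lambda$.*

The exceptions disappear when we include the integrated correlation functions
$$\partial_\lambda^lZ_-=Z_-^{(0)}\int d\mu_-\Big(-\int_0^Tq^4d\tau\Big)^l\exp\Big(-\lambda\int_0^Tq^4d\tau\Big).\tag{2.20}$$
If all of them were continuable at one value of $\lambda$, then (2.18) and analyticity in $\lambda$ would make $D$ vanish for all couplings. This would give $\Lambda=(0,\infty)$. Thus *for every $\lambda>0$ at least one of the functions (2.20) is not continuable.*

Two more consequences follow for $\lambda\notin\Lambda$. Suppose that all but finitely many eigenvalues satisfy $|\arg E_k|\le\beta<4\pi/11$. By (2.12), the series for $Z_-$ would then converge for $|\arg T|<\pi/2-\beta$, with a power bound near the origin in closed subsectors. This would make $Z_-$ continuable. Hence *the angle in (2.11) is exact.*

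Suppose instead that $Z_+$ extends to $|\arg T|\le\theta$, where $\theta_*<\theta<\pi/2$, with $|Z_+|\le K|T|^{-\nu}e^{K|T|}$. For large $l$ and $\operatorname{Re}E<0$,
$$\int_0^\infty T^lZ_+(T)e^{ET}dT=l!\sum_k(E_k-E)^{-l-1}.$$
The right side is meromorphic, with a pole at every $E_k$. Turning the path to $\arg T=\pm\theta$ shows that it has no pole where $\operatorname{Re}(e^{\pm i\theta}E)<-K$. Then $\limsup_k|\arg E_k|\le\pi/2-\theta<4\pi/11$, which we have just excluded.

No finite order of perturbation theory shows this obstruction. The coefficient of $\lambda^j$ in $Z_-$ is $T^{11j}f_j(T^2)$. For every $j$ it is holomorphic in the same disc $|T|^2<s_0$, which contains an interval of real times.

## 3 Scalar Lee-Wick model

We now take the Lagrangian density $-\frac12\varphi P(\Box)\varphi-\lambda\varphi^4$ on a periodic spatial lattice with $n$ sites. Let $\kappa\ge0$ be minus the lattice Laplacian. Absorbing powers of the lattice spacing into the field and the coupling, and writing the field as $q\in\mathbb R^n$, we have
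$$L=-\tfrac12\,q\cdot P(\partial_t^2+\kappa)q-\lambda\sum_iq_i^4 .$$
The coefficients in $P(z+\kappa)=z^3+c_2z^2+c_1z+c_0$ are now the positive definite matrices
$$c_2=3\kappa+m^2,\qquad c_1=3\kappa^2+2m^2\kappa+M^4,\qquad c_0=(\kappa+m^2)(\kappa^2+M^4).$$
The Hamiltonian acts on $L^2(\mathbb R^{3n})$ as
$$H=-\tfrac12\Delta_a-v\cdot\nabla_q-a\cdot\nabla_v+\tfrac12(q\cdot c_0q+v\cdot c_1v+a\cdot c_2a)+\lambda\sum_iq_i^4 .\tag{3.1}$$
In a real orthonormal eigenbasis of $\kappa$, its free part is a sum of $n$ operators of the type in section 2. The $\omega_\sigma^2$ are shifted by the eigenvalues of $\kappa$, and the $N_\sigma$ are unchanged. The verification following (2.3) applies to each mode, so (3.1) is the interacting Hamiltonian in the representation of ref. [1].

The rest of section 2 carries over with three changes.

1. In (2.4) the $C_j$ become complex symmetric matrices, and a positive real part means a positive definite one. The appendix proves (a) and (b) in this form. The matrix $\kappa$ enters only through the $c_j$, so (2.7)–(2.12) are unchanged.
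2. The measure $\mu_\pm$ has covariance $P(-\partial_\tau^2+\kappa)^{-1}$, and $q^4$ is summed over the sites.
3. In (2.15) the factor $8$ becomes $8^n$ and $\xi$ has $n$ independent components. The estimates (2.16) hold with new constants, and $I\ge Y^4$ holds with $Y$ formed from one component.

We thus obtain our main result, for all $m,M,\lambda>0$ and every finite lattice.

**(I)** *The Hamiltonian (3.1) is self-adjoint in the indefinite metric and has discrete spectrum. Its ground state is simple, with real energy and positive norm. For $T>0$, $e^{-TH}$ is of trace class, and $Z_\pm$ are the path integrals (2.6) over a positive measure.*

**(II)** *The functions $Z_\pm$ are holomorphic for $|\arg T|<3\pi/22$, and every eigenvalue satisfies $|\arg E|\le4\pi/11$.*

**(III)** *At least one of the correlation functions (2.20) is not continuable. Moreover, there is a set $\Lambda$, at most a sequence tending to zero, such that for $\lambda\notin\Lambda$:*

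- *$Z_-$ itself is not continuable;*
- *for each $\beta<4\pi/11$, infinitely many eigenvalues have $|\arg E|>\beta$;*
- *$Z_+$ has no extension to a wider sector bounded by $K|T|^{-\nu}e^{K|T|}$.*

The free energy levels are sums of the frequencies $(\kappa+\omega_\sigma^2)^{1/2}$ with half-integer weights, and they lie in $|\arg E|\le\pi/4$. An arbitrarily weak interaction with $\lambda\notin\Lambda$ therefore opens the spectral angle from $45^\circ$ to about $65.5^\circ$.

The same proof treats any monic $P$ of degree $r\ge2$ with positive coefficients. We use variables $x_0=q,x_1,\dots,x_{r-1}$, the metric $\eta:x_j\to(-1)^jx_j$, and
$$H=-\tfrac12\Delta_{x_{r-1}}-\sum_{j=0}^{r-2}x_{j+1}\cdot\nabla_{x_j}+\tfrac12\sum_{j=0}^{r-1}x_j\cdot c_jx_j+\lambda\sum_iq_i^4 .$$
The dilation $x_j\to t^{r-j-1/2}x_j$ replaces the exponent $11$ by $4r-1$ throughout, and $s^{3-j}$ by $s^{r-j}$. In $H_T$, the coefficient $c_j$ carries the exponent $2(r-j)-(4r-1)/3$, whose modulus is at most $(4r-1)/3$, as required.

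In the appendix we take $G=-\sum_{j=1}^{r-1}w_jx_{j-1}\cdot x_j$. The transport term then adds $\sum_jw_j(|x_j|^2+x_{j-1}\cdot x_{j+1})$ to the potential, with $x_r=0$. Admissibility is reached by choosing $w_{r-1},\dots,w_1$ successively large. Apart from constants and the powers of $t$ in (A.4), nothing else changes, and (I)–(III) hold with the angles
$$|\arg T|<\frac{3\pi}{8r-2},\qquad|\arg E|\le\frac{2\pi(r-1)}{4r-1}.\tag{3.2}$$
For four derivatives these are $3\pi/14$ and $2\pi/7$, even when the free spectrum is real. At $r=1$ the formulas give the familiar values $\pi/2$ and $0$.

## 4 Conclusion

We have derived the Euclidean path integral of the interacting scalar LW model from its indefinite metric Hamiltonian at every coupling. The time enters through $T^2$ and $\lambda T^{11}$, and the second variable limits the Wick rotation to $3\pi/22$. A continuation of moderate growth past this angle would force the discontinuity (2.14) to vanish, and the divergence of the perturbation series prevents this. The substitution of real time made in ref. [1] for the free model therefore does not extend to the full interacting path integral.

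Several questions remain open. We expect $\Lambda$ to be empty but have not proved it, and we have not excluded continuations that grow like $\exp|T|^{-11}$ or faster. Our results concern traces on a finite lattice. The angles are the same on every lattice, but we have not taken the continuum limit or treated vacuum correlation functions. Non-analytic prescriptions such as that of ref. [9] are not contradicted.

## A Treatment of complex coefficients

We prove (a) and (b) for $n$ sites. Since $\operatorname{Re}C_j$ may be negative, we conjugate by $e^G$, where $G=-w_1\,q\cdot v-w_2\,v\cdot a$ and $w_1,w_2\in\mathbb C$. With $p=(b,g,C,w)$,
$$H(p)=e^{-G}H(b,g,C)e^{G}=-\tfrac b2\Delta_a+bw_2\,v\cdot\nabla_a-v\cdot\nabla_q-a\cdot\nabla_v+U_p ,\tag{A.1}$$
$$U_p=\tfrac12(q\cdot C_0q+v\cdot C_1v+a\cdot C_2a)+g\sum_iq_i^4+w_1(|v|^2+q\cdot a)+w_2|a|^2-\tfrac b2w_2^2|v|^2 .$$
For $f\in C_c^\infty$ and $\operatorname{Re}b>0$, integration by parts and the Schwarz inequality give
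$$\operatorname{Re}(f,H(p)f)\ge\tfrac14\operatorname{Re}b\,\|\nabla_af\|^2+\int V_p|f|^2dx,\qquad V_p=\operatorname{Re}U_p-\frac{|bw_2|^2}{\operatorname{Re}b}|v|^2 .\tag{A.2}$$
The same inequality holds for the formal adjoint $H'$.

We call $p$ admissible if $\operatorname{Re}b>0$, $\operatorname{Re}g>0$, and $V_p|_{q=0}$ is a positive definite form in $(v,a)$. The quartic term then makes $V_p$ bounded below, locally uniformly in $p$. Every $(b,g,C)$ with $\operatorname{Re}b,\operatorname{Re}g>0$ has an admissible $w$: we take $w_2>0$ large and then $w_1>0$ large.

The shift $C_j\to C_j+u$ with $u\ge0$ preserves admissibility. For large $u$ it makes any compact set of parameters with $\operatorname{Re}b,\operatorname{Re}g>0$ admissible. Hence the admissible set $\mathcal A$ is open and connected.

We first construct the semigroup. Suppose that $f\in L^2$ satisfies $(H'+\mu)f=0$ as a distribution, with $\mu+\inf V_p>0$. The second order part of $H'$ has constant coefficients. By Friedrichs' lemma, the mollifications $f_\epsilon$ therefore satisfy $(H'+\mu)f_\epsilon\to0$ in $L^2_{\rm loc}$.

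Let $\psi_R(x)=\psi(x/R)$, $R\geq1$, where $\psi\in C_c^\infty$ is real and equals $1$ on the unit ball. The first order part of $H'$ has linear coefficients, so its action on $\psi_R$ is bounded uniformly in $R$. It follows that
$$\big|(\psi_Rf_\epsilon,[H',\psi_R]f_\epsilon)\big|\le\tfrac14\operatorname{Re}b\,\|\nabla_a(\psi_Rf_\epsilon)\|^2+K\int_{|x|\ge R}|f_\epsilon|^2dx .$$
Applying (A.2) for $H'$ to $\psi_Rf_\epsilon$ and letting $\epsilon\to0$, we obtain
$$(\mu+\inf V_p)\|\psi_Rf\|^2\le K\int_{|x|\ge R}|f|^2dx .$$
Letting $R\to\infty$ gives $f=0$, so $H(p)+\mu$ has dense range. By the Lumer-Phillips theorem [19], the closure of $H(p)$ generates a semigroup with
$$\|e^{-tH(p)}\|\le e^{-t\inf V_p}.\tag{A.3}$$
It is a contraction semigroup when $w=0$ and $\operatorname{Re}C_j>0$.

Next we prove holomorphy. The finite combinations of Hermite functions are dense in Schwartz space and hence form a core. Let $P_k$ project onto those of degree at most $k$. The operators $P_kH(p)P_k$ are polynomial in $p$, and their semigroups are bounded locally uniformly in $p$ and uniformly in $k$. By the Trotter-Kato theorem [19] these semigroups converge strongly to $e^{-tH(p)}$, which is therefore holomorphic on $\mathcal A$.

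Now let $b,g>0$, let the $C_j$ be real and positive definite, and let $w=0$. Consider
$$f\mapsto\mathbb E_x\Big[e^{-\int_0^tU_p(X_\tau)d\tau}f(X_t)\Big],$$
where $q'''$ is $\sqrt b$ times white noise. The process preserves Lebesgue measure, so this is a contraction semigroup on $L^2$. By Itô's formula its generator agrees with $-H(p)$ on the core $C_c^\infty$. It thus equals $e^{-tH(p)}$, which proves (2.5).

By scaling, $\mathcal K_t\le\gamma_t\le Kt^{-9n/2}$. Jensen's inequality in the time variable and the invariance of Lebesgue measure give
$$\iint\mathcal K_t\,dx\,dy\le\int e^{-tU_p}dx\le Kt^{-3n/2}.$$
The Hilbert-Schmidt norm therefore satisfies
$$\|e^{-tH(p)}\|_2\le Kt^{-3n}.\tag{A.4}$$
For imaginary $w$ the factor $e^G$ is unitary. Hence (A.4) holds uniformly on a small box $B\subset\mathcal A$ on which $b$, $g$, $C$ and $iw$ are real.

We extend this estimate to complex $p$ by interpolation. Let $S\subset\mathcal A$ be compact, and choose a connected open set $\mathcal D$, relatively compact in $\mathcal A$, containing $S$ and $B$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $e^{-tH(p)}$ for $t\le1$. The $j$-th exterior power of this operator is holomorphic in $p$ and has norm $s_1\cdots s_j$.

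By (A.3) this norm is at most $K^j$ on $\mathcal D$. By (A.4) and the inequality of arithmetic and geometric means, it is at most $(Kt^{-3n}j^{-1/2})^j$ on $B$. Applying (2.13) to the matrix elements, we find on $S$
$$s_j\le(s_1\cdots s_j)^{1/j}\le Kt^{-3n\vartheta}j^{-\vartheta/2}.$$
Fix an integer $k>2/\vartheta$. The semigroup property and Hölder's inequality for Schatten norms [17] give
$$\|e^{-tH(p)}\|_1\le\sum_js_j\big(e^{-tH(p)/k}\big)^k\le Kt^{-3n\vartheta k}.\tag{A.5}$$
A weakly holomorphic family that is locally bounded in trace norm is holomorphic in that norm. Setting $w=0$ completes the proof of (a).

Finally, $\operatorname{Tr}\Pi_\pm e^{-tH(p)}$ does not depend on $w$ on $B$, because $e^G$ is unitary there and commutes with $\Pi_\pm$. Its derivatives with respect to $w$ therefore vanish on all of $\mathcal A$.

Let $w$ and $w'$ both be admissible for $(b,g,C)$. The two traces at $(b,g,C+u)$ are analytic in $u\ge0$. They agree for large $u$, since the segment from $w$ to $w'$ is then admissible, and so they agree at $u=0$. The trace thus defines a single holomorphic function of $(b,g,C)$ for $\operatorname{Re}b,\operatorname{Re}g>0$ and all $C$. Together with (A.5), this proves (b).
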